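\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\d}{{\rm d}}
\renewcommand{\L}{{\mathcal L}}
\newcommand{\e}{\varepsilon}
\newcommand{\AHG}{\mathcal{AH}(G)}
\newcommand{\PN}{\mathcal P(\omega)}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Pref}{\operatorname{Pref}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Acylindrically hyperbolic structures\\ from aperiodic geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abbott, Balasubramanya, and Osin proved that a group has one, two, or at least
continuum many acylindrically hyperbolic structures, and that the structures
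having the same loxodromic elements as a given non-elementary one contain a copy
of the poset $\PN$. We give a short proof of these results, carried out in a
single Cayley graph. We show that coning off an aperiodic family of geodesics
preserves acylindricity and the set of loxodromic elements, and we build such a
family from explicit binary sequences.
\end{abstract}

\section{Introduction}

A group usually has many hyperbolic Cayley graphs once infinite generating sets
are allowed. Abbott, Balasubramanya, and Osin \cite{ABO} arranged these graphs in
a poset, whose definition we now recall. For a generating set $X$ of a group $G$,
we write $\Gamma(G,X)$, $\d_X$, and $|\cdot|_X$ for the associated Cayley graph,
word metric, and word length.

\begin{defn}[\cite{ABO}]
For generating sets $X,Y$ of $G$, put $X\preceq Y$ if $Y$ is bounded in the
metric $\d_X$. Let $[X]$ be the class of all $Y$ with $X\preceq Y\preceq X$, and
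order these classes by setting $[X]\preccurlyeq[Y]$ when $X\preceq Y$. The class
$[X]$ is an \emph{acylindrically hyperbolic structure} if $\Gamma(G,X)$ is
hyperbolic and $G$ acts on it acylindrically. Such classes form the poset $\AHG$.
\end{defn}

Here an isometric action on a metric space is \emph{acylindrical} if for each $\e$
there are $R$ and $N$ with the following property: given two points at distance at
least $R$, no more than $N$ group elements move both of them by at most $\e$. A
group is \emph{acylindrically hyperbolic} if it has an acylindrical action on a
hyperbolic space with more than two limit points.

The central fact about $\AHG$ established in \cite{ABO} is that this poset either
has at most two elements or is very large. Our goal is to give a short and direct
proof of this fact, together with its refinement concerning loxodromic elements.

\section{Main results}

\paragraph{2.1. Cardinality and loxodromic equivalence.}
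The structure $[G]$ is called \emph{trivial}. A structure $[X]$ is \emph{lineal}
if the boundary of $\Gamma(G,X)$ has two points, \emph{non-elementary} if it has
more than two, and \emph{of general type} if it is infinite and has no $G$-fixed
point. By $\PN$ we mean the power set of $\mathbb N=\{1,2,\dots\}$ with the
inclusion order.

\begin{thm}[{\cite[Theorem 2.6]{ABO}}]\label{main1}
Each group $G$ falls into exactly one of the following cases.
\begin{enumerate}
\item[(a)] $\AHG$ consists of the trivial structure alone.
\item[(b)] $\AHG$ has two elements. This happens if and only if $G$ is virtually
infinite cyclic, and then the non-trivial structure is lineal.
\item[(c)] $\AHG$ has at least $2^{\aleph_0}$ elements. This happens if and only
if $G$ is acylindrically hyperbolic. Then $\PN$ embeds in $\AHG$ and every
non-trivial element of $\AHG$ is of general type.
\end{enumerate}
\end{thm}

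An element $g$ is \emph{loxodromic} for $A=[X]$ if $\inf_{n\ge1}|g^n|_X/n>0$. We
write $\L(A)$ for the set of such elements. As in \cite{ABO}, Theorem \ref{main1}
is deduced from a stronger statement.

\begin{thm}\label{main2}
Let $A\in\AHG$ be non-elementary. There are structures $A_S\in\AHG$, indexed by
the subsets $S\subseteq\mathbb N$, such that $A_{\mathbb N}=A$, $\L(A_S)=\L(A)$
for all $S$, and
\begin{equation}\label{order}
A_S\preccurlyeq A_T\quad\Longleftrightarrow\quad S\setminus T\text{ is finite}.
\end{equation}
In particular, $\PN$ embeds in the poset $\{B\in\AHG\mid\L(B)=\L(A)\}$.
\end{thm}

The last assertion is \cite[Theorem 2.11]{ABO}. The original proof treats the
free group $F_2$ first. It uses a theorem of Kapovich \cite{Kap}, who obtained
acylindrical actions of $F_2$ by coning off lines labeled by aperiodic words, and
it tells the resulting structures apart by a small cancellation condition. The
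structures are then transported to $G$. This requires a hyperbolically embedded
subgroup $F_2\times K$ with $K$ finite \cite{DGO}, the theory of induced actions
\cite{AHO}, two further acylindricity theorems, and a separate study of
loxodromic elements; see \cite[Sections 5.1, 5.2, and 6.1]{ABO}.

We keep Kapovich's idea of coning off aperiodic paths, and the idea from
\cite{ABO} of varying a family with small overlaps modulo finite sets. The
difference is that we cone off geodesics in $\Gamma(G,X)$ itself, so neither
Kapovich's theorem nor any of the transport steps is needed. We do not use or
reprove the other results of \cite{ABO}, such as those on induced structures.

\paragraph{2.2. Coning off aperiodic families.}
For a family $\Q$ of geodesic segments in $\Gamma(G,X)$, let
$$
X_\Q=X\cup\{u^{-1}v\mid u,v\text{ are vertices of the same }Q\in\Q\}.
$$
Roughly, we call $\Q$ \emph{aperiodic} if a long segment can be laid along a
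member of $\Q$ in only boundedly many ways within a region of size comparable to
its own length; see Definition \ref{def-ap}.

\begin{thm}\label{main3}
Let $[X]\in\AHG$ and let $\Q$ be an aperiodic family of geodesics in
$\Gamma(G,X)$. Then $[X_\Q]\in\AHG$ and $\L([X_\Q])=\L([X])$.
\end{thm}

Kapovich \cite{Kap} asked when coning off quasi-convex subsets preserves
acylindricity. Theorem \ref{main3} gives a sufficient condition which, unlike the
one in \cite[Proposition 5.40]{DGO}, permits arbitrarily long overlaps. For small
cancellation groups, a bound on the powers occurring in relators was shown to
give acylindrical actions by Coulon and Gruber \cite{CG}, and Abbott and Hume
\cite{AH} found copies of $\PN$ among related actions. Other notions of
aperiodicity in negative curvature appear in \cite{Cou,SW}.

\paragraph{2.3. Organization of the paper.}
Section 3 lists everything we quote. Apart from elementary hyperbolic geometry,
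this consists of two basic theorems of Osin and the hyperbolicity of cone-offs,
all of which also underlie the original proof. Theorem \ref{main3} is proved in
Section 4. In Section 5 we construct an aperiodic family and deduce Theorems
\ref{main2} and \ref{main1}. Section 6 contains a question.

\section{Preliminaries}

Throughout the paper we fix $[X]\in\AHG$ and abbreviate $\d=\d_X$ and
$|g|=|g|_X$. By a \emph{constant} we mean a positive integer. Let $R_X(\e)$ and
$N_X(\e)$ be acylindricity constants for the action on $\Gamma(G,X)$.

We work only with vertices, which suffices for checking acylindricity. Thus
intervals consist of integers, the interval $[s_0,s_1]$ has length $s_1-s_0$, and
a \emph{geodesic} is an isometric map from a finite interval to $(G,\d)$, often
identified with its image. For $x,y\in G$, we denote by $[x,y]$ any geodesic from
$x$ to $y$. For $M\subseteq G$, we denote by $M^{+k}$ its closed $k$-neighborhood
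in $(G,\d)$.

Let $(y|z)_x=\frac12(\d(x,y)+\d(x,z)-\d(y,z))$. We fix a constant $\delta$ for
which triangles are \emph{$\delta$-thin}: vertices of $[x,y]$ and $[x,z]$ at the
same distance $s\le(y|z)_x$ from $x$ are at most $\delta$ apart
\cite[Proposition III.H.1.17]{BH}.

\begin{lem}\label{thin}
\begin{enumerate}
\item[(a)] For $x_0,\dots,x_m\in G$, the geodesic $[x_0,x_m]$ lies in the
$(m-1)\delta$-neighborhood of $[x_0,x_1]\cup\dots\cup[x_{m-1},x_m]$.
\item[(b)] Let $Q$ and $\alpha\colon[s_0,s_1]\to G$ be geodesics, and suppose that
the endpoints of $\alpha$ lie in $Q^{+k}$. Then there are $\theta=\pm1$ and
$t\in\mathbb Z$ such that
$$
\d(\alpha(s),Q(\theta s+t))\le2\delta\qquad\text{for }s_0+k\le s\le s_1-k.
$$
In particular, $\alpha\subseteq Q^{+(2k+2\delta)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows by cutting the polygon into triangles. For (b), let
$x',y'\in Q$ be within $k$ of the endpoints $x,y$ of $\alpha$. Since
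$(y|y')_x\ge\d(x,y)-k$, the vertex $\alpha(s)$ is $\delta$-close to the vertex $p$
of $[x,y']$ at distance $s-s_0$ from $x$. Since $(x|x')_{y'}\ge\d(x,y')-k$, the
vertex $p$ is $\delta$-close to the vertex of $[y',x']\subseteq Q$ at distance
$\d(x,y')-(s-s_0)$ from $y'$.
\end{proof}

Two loxodromic elements are \emph{independent} if they have no common fixed point
on the boundary. For a positive word $W$ in elements $a,b\in G$, let
$\Pref(W)\subseteq G$ be the set of elements represented by prefixes of $W$,
including $1$ and $W$. The next lemma records standard consequences of the
stability of quasi-geodesics \cite[Theorem III.H.1.7]{BH} and the ping-pong
argument \cite[Section 8.2]{Gro}. In part (b), one takes $a$ and $b$ to be high
powers of the given elements.

\begin{lem}\label{morse}
\begin{enumerate}
\item[(a)] For every loxodromic $g$ there is a constant $k$ such that
$g^j\in[1,g^n]^{+k}$ whenever $0\le j\le n$.
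\item[(b)] If $G$ has two independent loxodromic elements, then it has a free
subgroup $F$ with basis $\{a,b\}$ such that the inclusion $F\to(G,\d)$ is a
quasi-isometric embedding. There is then a constant $\sigma$ such that $\Pref(W)$
and $[1,W]$ are at Hausdorff distance at most $\sigma$ for all positive words $W$
in $a,b$.
\end{enumerate}
\end{lem}

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{Osi}}]\label{osin}
\begin{enumerate}
\item[(a)] For an acylindrical action of a group on a hyperbolic space, exactly
one of the following holds: the orbits are bounded; the group is virtually cyclic
and has a loxodromic element; there are infinitely many independent loxodromic
elements. The third case occurs precisely when there are more than two limit
points.
\item[(b)] A group $G$ is acylindrically hyperbolic if and only if $\AHG$ has a
non-elementary element.
\end{enumerate}
\end{thm}

For cyclic groups, part (a) says that an element which is not loxodromic has
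bounded orbits, a fact due to Bowditch \cite{Bow}. Part (b) is used only to
supply the initial structure in the proof of Theorem \ref{main1}. Finally, we
need the hyperbolicity of cone-offs, in the special case where the quasi-convex
subsets are the translates of a family of geodesics.

\begin{prop}[{\cite[Proposition 2.6]{KR}}]\label{KR}
Let $\Q$ be any family of geodesics in $\Gamma(G,X)$ and let $Y=X_\Q$. Then
$\Gamma(G,Y)$ is hyperbolic. Moreover, there is a constant $H$ such that geodesics
of $\Gamma(G,X)$ and of $\Gamma(G,Y)$ with the same endpoints are at Hausdorff
distance at most $H$ in $\Gamma(G,Y)$. In particular,
\begin{equation}\label{H}
\d_Y(x,z)\le\d_Y(x,y)+H\qquad\text{for all }z\in[x,y].
\end{equation}
\end{prop}

\section{Coning off aperiodic families}

\subsection{Aperiodicity}

\begin{defn}\label{def-ap}
A family $\Q$ of geodesics is \emph{aperiodic} if for every constant $k$ there are
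constants $R,N$ such that
\begin{equation}\label{ap}
\#\{g\in G\mid gx,gy\in Q^{+k},\ \ \d(gx,z)\le k\,\d(x,y)\}\le N
\end{equation}
for all $Q\in\Q$ and all $x,y,z\in G$ with $\d(x,y)\ge R$.
\end{defn}

Given a family $\Q$, put $Y=X_\Q$. Let $\Q^*$ consist of all $G$-translates of
members of $\Q$ and all geodesics of length at most $1$. For a constant $m$, let
$\Q_m$ consist of all geodesics $[x,y]$ with $\d_Y(x,y)\le m$. Two vertices at
$\d_Y$-distance at most $1$ lie on a common member of $\Q^*$. Hence, by Lemma
\ref{thin}(a), for every $Q\in\Q_m$ we have
\begin{equation}\label{cover}
Q\subseteq P_1^{+m\delta}\cup\dots\cup P_m^{+m\delta}
\qquad\text{for some }P_1,\dots,P_m\in\Q^*.
\end{equation}

\begin{lem}\label{Qm}
If $\Q$ is aperiodic, then so is $\Q_m$ for every $m$.
\end{lem}

\begin{proof}
The family $\Q^*$ is aperiodic. Indeed, the count in (\ref{ap}) does not change
when $Q$ and $z$ are translated together, and it is zero if $Q$ has length at most
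$1$ and $\d(x,y)>2k+1$.

Fix $k$, and let $R',N'$ be the constants of Definition \ref{def-ap} for $\Q^*$
and
$$
k'=\max\{2k+2\delta+m\delta,\ 2m(k+1)\}.
$$
Take $Q\in\Q_m$, covered as in (\ref{cover}), and $x,y,z\in G$ with
$\ell=\d(x,y)\ge2mR'$. Choose vertices $x_0,\dots,x_m$ of $[x,y]$ at pairwise
distances at least $\lfloor\ell/m\rfloor\ge\ell/(2m)\ge R'$.

Let $g$ belong to the set in (\ref{ap}). By Lemma \ref{thin}(b),
$g[x,y]\subseteq Q^{+(2k+2\delta)}\subseteq\bigcup_jP_j^{+k'}$. Hence there are
$i<i'$ and $j$ such that $gx_i,gx_{i'}\in P_j^{+k'}$. Also
$$
\d(gx_i,z)\le(k+1)\ell\le k'\,\d(x_i,x_{i'}).
$$
Each triple $(i,i',j)$ therefore accounts for at most $N'$ elements $g$, and there
are at most $m^3N'$ elements in total.
\end{proof}

\subsection{Acylindricity and loxodromic elements}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $Y=X_\Q$. The graph $\Gamma(G,Y)$ is hyperbolic by Proposition \ref{KR}. To
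prove acylindricity, fix a constant $\e$ and put $c=\e+H+2\delta+1$. By Lemma
\ref{Qm}, Definition \ref{def-ap} provides constants $R,N$ for the family
$\Q_{4c}$ and $k=2\delta+2$. Let $x,y\in G$ satisfy
$$
\d_Y(x,y)\ge4c+R_X(R+2\delta),
$$
and let $E=\{g\in G\mid\d_Y(x,gx)\le\e,\ \d_Y(y,gy)\le\e\}$.

\medskip\noindent
{\bf Claim.} If $\#E>N$, then there is $p\in G$ such that $\d_Y(x,p)=2c$ and
$\d(p,gp)\le R+2\delta$ for all $g\in E$.
\medskip

Let $\gamma=[x,y]$ and $Z=\{z\in\gamma\mid c\le\d_Y(x,z)\le3c\}$. Since
$\d_Y(x,\cdot)$ changes by at most $1$ at each step along $\gamma$, some $p\in Z$
has $\d_Y(x,p)=2c$.

Let $g\in E$ and $z\in Z$. The vertex $gz$ is at $\d_Y$-distance at least $c$
from both $gx$ and $gy$. By (\ref{H}), it is not $2\delta$-close to $[gx,x]$ or to
$[gy,y]$. Applying Lemma \ref{thin}(a) to $gx,x,y,gy$, we find $z'\in\gamma$ with
$\d(gz,z')\le2\delta$. It follows that
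\begin{equation}\label{level}
|\d_Y(x,z')-\d_Y(x,z)|=|\d_Y(x,z')-\d_Y(gx,gz)|\le\e+2\delta\le c.
\end{equation}

Let $u$ and $v$ be the first and last vertices of $Z$ on $\gamma$. Let
$Q\in\Q_{4c}$ be the initial segment of $\gamma$ ending at the last vertex whose
$\d_Y$-distance from $x$ is at most $4c$. By (\ref{level}), we have $u',v'\in Q$
and $p'\in Z$. Thus every $g\in E$ satisfies
$$
gu,gv\in Q^{+2\delta},\qquad\d(gp,p)\le\d(u,v)+2\delta,\qquad
\d(gu,p)\le2\d(u,v)+2\delta.
$$
If $\d(u,v)\ge R$, then (\ref{ap}) for the triple $u,v,p$ gives $\#E\le N$. So
$\d(u,v)<R$, and the claim follows.

Suppose now that $\#E>N$. Exchanging $x$ and $y$ in the claim, we obtain a second
vertex $q$, with $\d_Y(y,q)=2c$, which each element of $E$ also moves by at most
$R+2\delta$ in the metric $\d$. As $\d(p,q)\ge\d_Y(p,q)\ge R_X(R+2\delta)$, we get
$\#E\le N_X(R+2\delta)$. Hence $[Y]\in\AHG$.

It remains to compare loxodromic elements. Clearly $\L([Y])\subseteq\L([X])$.
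Suppose that $g\in\L([X])\setminus\L([Y])$. By Theorem \ref{osin}(a), there is $m$
such that $|g^n|_Y\le m$ for all $n$, so $[1,g^{2n}]\in\Q_m$. Take $k$ as in Lemma
\ref{morse}(a), and so large that $n|g|\le k|g^n|$ for all $n\ge1$. For
$Q=[1,g^{2n}]$, $x=z=1$, and $y=g^n$, the set in (\ref{ap}) contains the $n+1$
distinct elements $1,g,\dots,g^n$. For large $n$ this contradicts Lemma \ref{Qm}.
\end{proof}

\section{Constructing acylindrically hyperbolic structures}

In Sections 5.1 and 5.2 we assume that $[X]$ is non-elementary. Our goal is the
following result.

\begin{prop}\label{family}
There are a constant $L$ and an aperiodic family $\{Q_i\mid i\in\mathbb N\}$ such
that $Q_i$ has length $2L\cdot5^i$ and
\begin{equation}\label{overlap}
\diam\big(Q_i\cap(gQ_{i'})^{+k}\big)\le2k+2L(4^{i+1}+1)
\end{equation}
for all $i\ne i'$, all $g\in G$, and all constants $k$.
\end{prop}

The plan is to write binary words on geodesics in such a way that geodesics which
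travel together carry the same letters. The proposition then becomes a statement
about words.

\subsection{Writing binary words on geodesics}

By Theorem \ref{osin}(a), we can fix $F$, $a$, $b$, and $\sigma$ as in Lemma
\ref{morse}(b). The letter $0$ will be represented by a long power of $a$, and the
letter $1$ by a long power of the word $U$ from the next lemma. This lemma is a
weak form of the existence of inequivalent loxodromic elements, proved by Bestvina
and Fujiwara \cite{BF}. The use of products of long powers to control overlaps
also follows their paper.

\begin{lem}\label{U}
For every constant $r$ there is a positive word $U$ in $a,b$, beginning with $a$,
such that $\Pref(U)\not\subseteq(g\langle a\rangle)^{+r}$ for all $g\in G$.
\end{lem}

\begin{proof}
Let $u$ be a positive power of $a$ with $|u|\ge R_X(2r)$. If a left coset of
$\langle a\rangle$ passes within $r$ of both $1$ and $u$, it has a representative
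$g$ with $|g|\le r$ and $\d(u,ga^j)\le r$ for some $j$. Here $|a^j|\le|u|+2r$, so
there are finitely many possible $j$. If $g$ and $h$ correspond to the same $j$,
then $hg^{-1}$ moves both $1$ and $u$ by at most $2r$. By acylindricity, there
are only finitely many such cosets, say
$g_1\langle a\rangle,\dots,g_l\langle a\rangle$.

Suppose that the lemma fails. Then each of the $2^n$ elements $uV\in F$, where $V$
is a positive word of length $n$, is within $r$ of some $g_ia^j$. Since $a$ is
loxodromic, $|j|=O(n)$. A ball of radius $r$ contains a uniformly bounded number
of elements of $F$, because $F$ is quasi-isometrically embedded. Hence $2^n=O(n)$,
which is absurd.
\end{proof}

\begin{lem}\label{code}
There are a constant $L$ and, for each binary word $w=w(1)\dots w(n)$, a geodesic
$Q_w$ defined on the union of the \emph{blocks}
$$
B_j=[(2j-1)L,\,(2j+1)L],\qquad1\le j\le n,
$$
with the following property. Let $w,w'$ be binary words, $g\in G$, $\theta=\pm1$,
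and $t\in\mathbb Z$. Suppose that
$$
\d(gQ_w(s),Q_{w'}(\theta s+t))\le4\delta
$$
for all $s$ in an interval $I$ on which both points are defined. If
$q\in\mathbb Z$ satisfies $|t-2qL|\le L$, then $w(j)=w'(\theta j+q)$ whenever
$B_j\subseteq I$.
\end{lem}

\begin{proof}
Take $U$ from Lemma \ref{U} with $r=2\sigma+8\delta$, and put
$$
U_0=a,\qquad U_1=U,\qquad C=\diam\Pref(U),\qquad D=2\sigma+C,\qquad L=4D.
$$
Note that $|U_0|,|U_1|\le C$. Given $w$, let $x_0=1$ and
$x_j=x_{j-1}U_{w(j)}^{m_j}$, where $m_j\ge0$ is least such that $|x_j|\ge2jL$. By
induction, $|x_j|<2jL+C$.

Take a geodesic from $1$ to $x_n$, with parameter starting at $L$, and let $Q_w$
be its restriction to $[L,(2n+1)L]$. By Lemma \ref{morse}(b), $x_j$ is within
$\sigma$ of a vertex of $[1,x_n]$. The distance from $1$ to that vertex differs
from $2jL$ by at most $\sigma+C$. Therefore
$$
\d\big(x_j,Q_w((2j+1)L)\big)\le D,\qquad0\le j\le n.
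$$
So the endpoints of $Q_w|_{B_j}$ are within $D$ of the geodesic
$\gamma_j=[x_{j-1},x_j]$, which is a translate of $[1,U_{w(j)}^{m_j}]$. Define
$\gamma'_j$ in the same way for $w'$.

Now let $B_j\subseteq I$ and $j'=\theta j+q$. The centers of the intervals
$\theta B_j+t$ and $B_{j'}$ differ by at most $L$. Hence there is an interval
$J\subseteq B_j$ of length $L$ with $\theta J+t\subseteq B_{j'}$; in particular,
$B_{j'}$ is one of the blocks of $Q_{w'}$. Shorten $J$ by $D$ at each end, and
apply Lemma \ref{thin}(b) to the pairs $Q_w|_{B_j},\gamma_j$ and
$Q_{w'}|_{B_{j'}},\gamma'_{j'}$. We obtain subsegments of $g\gamma_j$ and
$\gamma'_{j'}$ of length $2D$ at Hausdorff distance at most $8\delta$.

Suppose that $w(j)\ne w'(j')$. Then one of these subsegments lies in the
$\sigma$-neighborhood of a coset of $\langle a\rangle$. After a translation, the
other becomes a subsegment $\beta$ of some $[1,U^m]$, of length $2D$, with
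$$
\beta\subseteq(h\langle a\rangle)^{+(\sigma+8\delta)}\qquad\text{for some }h\in G.
$$
The midpoint of $\beta$ is within $\sigma$ of $U^i\Pref(U)$ for some $0\le i<m$.
Every point of $U^i\Pref(U)$ is within $\sigma$ of a vertex of $[1,U^m]$. That
vertex is at distance at most $2\sigma+C=D$ from the midpoint, so it lies on
$\beta$. Thus $\Pref(U)\subseteq(U^{-i}h\langle a\rangle)^{+r}$, contrary to the
choice of $U$.
\end{proof}

\subsection{An aperiodic family with small overlaps}

Let $\nu(j)$ be the exponent of the largest power of $2$ dividing $j$. For
$i,j\in\mathbb N$, put
$$
w_i(j)=\begin{cases}1&\text{if $\nu(j)$ is odd or $\nu(j)=2i$,}\\
0&\text{otherwise.}\end{cases}
$$
These are Toeplitz sequences in the sense of Jacobs and Keane \cite{JK}. Each is a
perturbation of the classical period-doubling sequence $\nu(j)\bmod2$.

\begin{lem}\label{words}
\begin{enumerate}
\item[(a)] For all $i,q\in\mathbb N$, any $32q$ consecutive positive integers
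include some $j$ with $w_i(j)\ne w_i(j+q)$.
\item[(b)] If $i\ne i'$, then no subword of $w_i$ of length $4^{i+1}$ occurs in
$w_{i'}$, either forwards or backwards.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The numbers $\nu(q)+1,\dots,\nu(q)+4$ include an odd number and an even number
other than $2i$. So one of them, $e$, satisfies $w_i(2^e)\ne w_i(q)$. Among any
$2^{e+1}\le32q$ consecutive positive integers there is $j$ with $\nu(j)=e$. Then
$\nu(j+q)=\nu(q)$, and so $w_i(j)\ne w_i(j+q)$.

(b) Let $p=2i+2$. Among any $2^p=4^{i+1}$ consecutive positive integers, $\nu$
takes each value $e<p$ exactly $2^{p-e-1}$ times, and one integer is left over.
Let $n_0$ be the sum of $2^{p-e-1}$ over odd $e<p$. The number of ones in a subword
of length $2^p$ is then $n_0+2$ or $n_0+3$ for $w_i$. For $w_{i'}$, it is at most
$n_0+1$ if $i'>i$ and at least $n_0+8$ if $i'<i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{family}]
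Let $Q_i$ be the geodesic that Lemma \ref{code} assigns to the word
$w_i(1)\dots w_i(5^i)$. Note that a subinterval of its domain containing fewer
than $M$ blocks has length less than $2L(M+1)$.

We first prove (\ref{overlap}). Let $Q_i(s_0),Q_i(s_1)\in(gQ_{i'})^{+k}$ with
$s_1-s_0\ge2k$. By Lemma \ref{thin}(b), the hypothesis of Lemma \ref{code} holds
for $g^{-1}Q_i$ and $Q_{i'}$ on $I=[s_0+k,s_1-k]$. By Lemma \ref{words}(b), $I$
contains fewer than $4^{i+1}$ blocks, which gives (\ref{overlap}).

To prove aperiodicity, fix $k$ and $Q=Q_i$. Let $x,y,z\in G$ satisfy
$$
\ell=\d(x,y)\ge6k+4\delta+R_X(L+4\delta),
$$
and let $E$ be the set in (\ref{ap}). Choose a geodesic
$\alpha\colon[0,\ell]\to G$ from $x$ to $y$. For each $g\in E$, Lemma
\ref{thin}(b) gives $\theta_g=\pm1$ and $t_g\in\mathbb Z$ such that
\begin{equation}\label{tg}
\d(g\alpha(s),Q(\theta_gs+t_g))\le2\delta\qquad\text{for }k\le s\le\ell-k.
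\end{equation}
If $\theta_g=\theta_h$, then
$$
|t_g-t_h|\le\d(g\alpha(k),h\alpha(k))+4\delta\le2(k\ell+k)+4\delta\le3k\ell.
$$
So we can divide $E$ into at most $600k$ classes, in each of which $\theta_g$ is
constant and $t_g$ varies by at most $\ell/100$.

Let $g,h$ be in the same class, with $t=t_h-t_g\ge0$. We claim that $t\le L$. By
(\ref{tg}), we have $\d(hg^{-1}Q(s),Q(s+t))\le4\delta$ for all $s$ in an interval
$I$ of length $\ell-2k$. Choose $q\in\mathbb Z$ with $|t-2qL|\le L$. If $t>L$,
then $q\ge1$ and $qL<t$. By Lemmas \ref{code} and \ref{words}(a), $I$ contains
fewer than $32q$ blocks. This yields the contradiction
$$
\tfrac23\ell\le\ell-2k<2L(32q+1)\le66qL<66t\le\tfrac{66}{100}\ell.
$$
Thus $t\le L$. By (\ref{tg}), $g^{-1}h$ and its inverse move both $\alpha(k)$ and
$\alpha(\ell-k)$ by at most $L+4\delta$. These two vertices are at least
$R_X(L+4\delta)$ apart, so each class has at most $N_X(L+4\delta)$ elements. Hence
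$\#E\le600k\,N_X(L+4\delta)$, a bound independent of $i$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $A=[X]$ and take the geodesics $Q_i$ from Proposition \ref{family}. For
$S\subseteq\mathbb N$, put
$$
\Q(S)=\{Q_i\mid i\notin S\},\qquad Y_S=X_{\Q(S)},\qquad A_S=[Y_S].
$$
Then $A_{\mathbb N}=A$. A subfamily of an aperiodic family is aperiodic, so
$A_S\in\AHG$ and $\L(A_S)=\L(A)$ by Theorem \ref{main3}.

If $S\setminus T$ is finite, then so is $Y_T\setminus Y_S$, and hence
$A_S\preccurlyeq A_T$. Conversely, suppose that $|y|_{Y_S}\le m$ for all
$y\in Y_T$, and let $i\in S\setminus T$. The endpoints of $Q_i$ are at
$\d_{Y_S}$-distance at most $m$. By (\ref{cover}), $Q_i$ is covered by $m$ sets
$P^{+m\delta}$, where each $P$ has length at most $1$ or is a translate of some
$Q_{i'}$ with $i'\notin S$. In the latter case $i'\ne i$. Counting the vertices of
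$Q_i$ with the help of (\ref{overlap}), we get
$$
2L\cdot5^i\le m\big(2m\delta+2L(4^{i+1}+1)+1\big).
$$
Only finitely many $i$ satisfy this inequality, which proves (\ref{order}).

Finally, partition $\mathbb N$ into infinite sets $M_1,M_2,\dots$ and let
$\widetilde S=\bigcup_{n\in S}M_n$. The set $\widetilde S\setminus\widetilde T$ is
finite if and only if $S\subseteq T$. So $S\mapsto A_{\widetilde S}$ is the
required embedding of $\PN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Suppose first that $G$ is virtually infinite cyclic. Its finite generating sets
define a single element of $\AHG$, which is lineal. Any non-trivial $[X]\in\AHG$
has a loxodromic element $g$ by Theorem \ref{osin}(a). Since $\langle g\rangle$
has finite index in $G$, balls in $(G,\d_X)$ are finite, and so $X$ is finite.
Thus $\AHG$ has exactly two elements.

For any other group $G$, Theorem \ref{osin}(a) shows that every non-trivial
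element of $\AHG$ has infinitely many independent loxodromic elements, and so is
of general type. If $G$ is not acylindrically hyperbolic, there is no such
structure, and we are in case (a). If $G$ is acylindrically hyperbolic, there is
one by Theorem \ref{osin}(b), and Theorem \ref{main2} gives (c).
\end{proof}

\section{An open problem}

The structures in Theorem \ref{main2} lie below $A$, but our construction does not
allow a lower bound to be prescribed. For the poset of thin cones of a small
cancellation group, Abbott and Hume \cite{AH} found a copy of $\PN$ between any
two distinct comparable elements. This suggests the following question.

\begin{prob}
Let $B\preccurlyeq A$ be distinct elements of $\AHG$ with $\L(A)=\L(B)$. Does
$\PN$ embed in the interval between $B$ and $A$?
\end{prob}

\end{document}
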